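\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\D}[1]{\mathcal{D}^{(#1)}(H)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\exc}{exc}

\title{Sharp stability and the exact value of the potential function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The potential function $\sigma(H,n)$ is the least even integer such that every $n$-term graphic sequence with at least this sum has a realization containing $H$. Erbes, Ferrara, Martin and Wenger introduced two notions of stability for this function and settled the stronger one for two classes of graphs. We characterize the $\sigma$-stable graphs and the weakly $\sigma$-stable graphs completely. We also show that every graph becomes stable, with the best possible linear bound, once certain degree sequences of split graphs are added to the extremal family.

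These results follow from a structure theorem that needs no assumption on the sum. If $H$ has order $k$, then every sequence that is not potentially $H$-graphic lies termwise below an explicit sequence of the same kind, up to a total error of $40k^2$. From this we determine $\sigma(H,n)$ exactly for every $H$ and all $n\ge Ck^2$, where $C$ is an absolute constant, in terms of a finite optimization that does not involve $n$. Both occurrences of $k^2$ are of optimal order.
\end{abstract}

\maketitle

\section{Introduction}

A nonincreasing sequence $\pi=(d_1,\ldots,d_n)$ of nonnegative integers is \emph{graphic} if it is the degree sequence $\pi(G)$ of a simple graph $G$, which is then called a \emph{realization} of $\pi$. We write $\sigma(\pi)$ for the sum of its terms. The sequence is \emph{potentially $H$-graphic} if some realization has a subgraph isomorphic to $H$. For a family $\cF$ of graphs, it is \emph{potentially $\cF$-graphic} if it is potentially $F$-graphic for some $F\in\cF$. The following analogue of the Tur\'an problem is due to Erd\H{o}s, Jacobson and Lehel~\cite{EJL}.

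\begin{problem}
Given $H$ and $n$, find the least even integer $\sigma(H,n)$ such that all $n$-term graphic sequences $\pi$ with $\sigma(\pi)\ge\sigma(H,n)$ are potentially $H$-graphic.
\end{problem}

Thus $\sigma(H,n)-2$ is the largest sum of an $n$-term graphic sequence that is not potentially $H$-graphic. Erbes, Ferrara, Martin and Wenger~\cite{EFMW} asked when the sequences that nearly attain this sum must resemble the standard examples. We answer this question for every $H$, and we use the answer to find the largest sum itself.

Section~\ref{sec:background} reviews earlier work, and Section~\ref{sec:main} states our results. The tools are collected in Section~\ref{sec:tech} and the main proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:weak} characterizes weak stability, and Section~\ref{sec:sharp} shows in what sense the results are best possible.

Throughout, $H$ is a graph of order $k$ with at least one edge, $\alpha$ is its independence number, and $\tau=k-\alpha$ is the size of a minimum vertex cover. We write $\D{j}$ for the family of graphs obtained by deleting $j$ vertices from $H$. We use $\vee$ for the join, $\Delta$ for the maximum degree, and $N(v)$ and $N[v]$ for open and closed neighborhoods. A sequence is \emph{degree-sufficient} for a graph $F$ if its first $|V(F)|$ terms are at least the corresponding terms of $\pi(F)$. We set $x_+=\max\{x,0\}$ and $f(T)=\sum_{v\in T}f(v)$. For $n$-term sequences $\pi=(d_i)$ and $\pi'=(d_i')$, let
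\[
\|\pi-\pi'\|=\sum_{i=1}^n|d_i-d_i'|\qquad\text{and}\qquad \exc(\pi,\pi')=\sum_{i=1}^n(d_i-d_i')_+ .
\]
All constants implied by $O(\cdot)$ are absolute.

\section{Background}\label{sec:background}

The stability theorem of Erd\H{o}s and Simonovits (see~\cite{Sim}) says that, for nonbipartite $H$, an $H$-free graph with almost the maximum number of edges is close to a Tur\'an graph. For degree sequences, the part of the Tur\'an graph is played by the following sequences of Ferrara, LeSaulnier, Moffatt and Wenger~\cite{FLMW}. Exponents denote multiplicities.

\begin{defn}
For $0\le j\le\tau-1$, let $\lambda_j=\min\{\Delta(F):F\in\D{j}\}-1$, and let
\[
\pi_j(H,n)=\big((n-1)^j,(j+\lambda_j)^{n-j}\big),
\]
with the last term lowered by $1$ if $\lambda_j(n-j)$ is odd. Put $\ts(H)=\max_j(2j+\lambda_j)$. Call $j$ \emph{optimal} if it attains this maximum, and let $\cP(H,n)=\{\pi_j(H,n):j\text{ is optimal}\}$.
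\end{defn}

In the notation of~\cite{EFMW,FLMW}, we have $\lambda_j=\nabla_{k-j}(H)-1$ and $\pi_j=\widetilde\pi_{k-j}$. Since $0\le\lambda_j\le k-j-2$, we always have $\ts(H)\ge2\tau-2$. As in~\cite{EFMW}, $H$ is \emph{Type 1} if this inequality is strict and \emph{Type 2} otherwise.

The main theorem of~\cite{FLMW} is that $\sigma(H,n)=\ts(H)n+o(n)$. Exact values were known for various families, such as cliques~\cite{LSL}; see~\cite{FS,FLMW} for more. Yin~\cite{Yin20} replaced the $o(n)$ in the upper bound by $k^2-3k+4$ for large $n$. Yin and Li~\cite{YLnote} studied the exact value for Type 1 graphs. They also found it for those Type 2 graphs in which $\tau-1$ is the only optimal index and some $\alpha+1$ vertices span exactly one edge.

\begin{defn}[\cite{EFMW}]\label{def:stable}
The graph $H$ is \emph{$\sigma$-stable} if for each $\epsilon>0$ there is a $\delta>0$ such that the following holds for all large $n$. Whenever an $n$-term graphic sequence $\pi$ is not potentially $H$-graphic and $\sigma(\pi)\ge\sigma(H,n)-\delta n$, some $\pi'\in\cP(H,n)$ has $\|\pi-\pi'\|<\epsilon n$.
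\end{defn}

Let $S_{b_1,b_2}$ be the double star whose centers have $b_1$ and $b_2$ leaves.

\begin{thm}[Erbes, Ferrara, Martin and Wenger~\cite{EFMW}]\label{thm:old}
Type 1 graphs are $\sigma$-stable. Let $H$ be Type 2 with $\tau\ge2$. If $H$ is $\sigma$-stable, then $H\subseteq K_{\tau-2}\vee S_{b_1,b_2}$ for some $b_1+b_2=\alpha$. The converse holds provided that some $\alpha+1$ vertices of $H$ span exactly one edge.
\end{thm}

The proof in~\cite{EFMW} takes $\delta$ of order $\epsilon/k^3$ and needs $n$ to be exponentially large in $k$. In an earlier paper~\cite{shape}, the same authors showed that a sequence that is not potentially $H$-graphic can be brought termwise below some $\pi_j(H,n)$ in two steps. First a block of terms is leveled off, which may change the sum by a multiple of $n$. Then a total of at most $(6\alpha+3)k^2+\alpha^3k$ is subtracted.

\section{Main Results}\label{sec:main}

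Stability is governed by the following parameter.

\begin{defn}
If $\tau\ge2$, let $c(H)$ be the minimum of $|(N(u)\cap N(w))\setminus A|$ over all minimum vertex covers $A$ of $H$ and all distinct $u,w\in A$. If $\tau=1$, let $c(H)=0$.
\end{defn}

For $\tau\ge2$, we have $c(H)=0$ exactly when $H\subseteq K_{\tau-2}\vee S_{b_1,b_2}$ for some $b_1+b_2=\alpha$. Our first theorem therefore removes the proviso from Theorem~\ref{thm:old}.

\begin{thm}\label{thm:char}
A graph $H$ is $\sigma$-stable if and only if it is Type 1 or $c(H)=0$. In that case, every positive $\delta<\min\{\epsilon,1\}$ is valid in Definition~\ref{def:stable} for all $n>80k^2/(\min\{\epsilon,1\}-\delta)$.
\end{thm}

For example, the cycle $C_{2m}$ with $m\ge4$ is Type 2 and has $c(C_{2m})=0$, so it is $\sigma$-stable. Theorem~\ref{thm:old} does not decide this case, because any $m+1$ vertices span at least two edges.

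Stability can fail only because $\cP(H,n)$ omits some near-extremal sequences, and these can be listed.

\begin{defn}
Let $0\le q<r<p$. A \emph{$(p,q,r)$-split graph} consists of a clique of order $p$ and an independent set whose vertices all have degree $r$, where at least $q$ vertices of the clique are dominating. Let $\Gamma(p,q,r)$ be obtained from the complete graph on $\{1,\ldots,p\}$ by adding $k$ new vertices with neighborhood $R$ for each $r$-set $R$ with $\{1,\ldots,q\}\subseteq R\subseteq\{1,\ldots,p\}$.

For $1\le r\le\tau-1$, let $\cS_r(H,n)$ consist of the degree sequences of all $n$-vertex $(p,q,r)$-split graphs for which $\tau\le p<k$ and $H\not\subseteq\Gamma(p,q,r)$. Let $\cP^*(H,n)=\cP(H,n)\cup\cS_{\tau-1}(H,n)$ if $H$ is Type 2 and $\tau\ge2$, and let $\cP^*(H,n)=\cP(H,n)$ otherwise.
\end{defn}

We call the sequences $\pi_j(H,n)$ and the members of the sets $\cS_r(H,n)$ \emph{templates}. No template is potentially $H$-graphic (Lemma~\ref{lem:templates}). With respect to $\cP^*(H,n)$, every graph is stable.

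\begin{thm}\label{thm:stab}
Let $\pi$ be an $n$-term graphic sequence that is not potentially $H$-graphic. If $\sigma(H,n)-\sigma(\pi)<n-42k^2$, then some $\pi'\in\cP^*(H,n)$ satisfies
\[
\|\pi-\pi'\|\le\sigma(H,n)-\sigma(\pi)+80k^2 .
\]
\end{thm}

Behind this is a description of all sequences that are not potentially $H$-graphic, whatever their sum. In contrast with~\cite{shape}, the family of bounding sequences is larger, but no leveling off is needed and the error is quadratic.

\begin{thm}\label{thm:shape}
Let $n\ge2k$. If an $n$-term graphic sequence $\pi$ is not potentially $H$-graphic, then $\exc(\pi,\pi')\le40k^2$ for some template $\pi'$.
\end{thm}

The exact value of the potential function involves one more constant for each optimal index.

\begin{defn}\label{def:gamma}
Let $j$ be optimal.
\begin{enumerate}
\item[(i)] If $\lambda_j\ge1$, let $\gamma_j$ be the maximum of $\sum_{i=1}^{k-j}(x_i-\lambda_j)$ over the integer sequences $x_1\ge\cdots\ge x_{k-j}\ge\lambda_j$ that are degree-sufficient for no member of $\D{j}$.
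\item[(ii)] If $\lambda_j=0$, let $\gamma_j$ be the largest sum of a graphic sequence with at least $k$ terms that is not potentially $\D{j}$-graphic.
\end{enumerate}
\end{defn}

Lemma~\ref{lem:gamma} shows that both are finite problems and that $0\le\gamma_j<2k^2$.

\begin{thm}\label{thm:exact}
There is an absolute constant $C$ such that, for every $H$ and every $n\ge Ck^2$,
\[
\sigma(H,n)=2+\max_{j\text{ optimal}}\left\{j(2n-j-1)+2\left\lfloor\frac{\lambda_j(n-j)+\gamma_j}{2}\right\rfloor\right\}.
\]
\end{thm}

To illustrate, the only optimal index for $K_{3,3}$ is $j=2$. Here $\lambda_2=1$ and $\D{2}=\{C_4,K_{1,3}\}$, and the sequence $(2,2,2,1)$ gives $\gamma_2=3$. This recovers the known value $4n-4+2\lfloor(n+1)/2\rfloor$.

For the classes of graphs treated in~\cite{YLnote} and $n$ sufficiently large, Theorem~\ref{thm:exact} overlaps with that paper. We have not compared the formulas in detail and claim no priority there. The contribution of Theorem~\ref{thm:exact} is that it covers all graphs, in a range of $n$ of optimal order.

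\section{Technical lemmas}\label{sec:tech}

We use three published results. The first is the Erd\H{o}s--Gallai theorem~\cite{EG}: a function $d\colon V\to\mathbb Z_{\ge0}$ with even sum is the degree function of a graph on $V$ if and only if
\begin{equation}\label{eq:slack}
s(T):=|T|(|T|-1)-d(T)+\sum_{v\notin T}\min\{|T|,d(v)\}\ge0\qquad\text{for all }T\subseteq V.
\end{equation}
The other two are as follows.

\begin{thm}[Yin and Li~\cite{YL}]\label{thm:YL}
A graphic sequence with at least $2k$ terms, $d_k\ge k-1$ and $d_{2k}\ge k-2$ is potentially $K_k$-graphic.
\end{thm}

\begin{thm}[Fulkerson, Hoffman and McAndrew~\cite{FHM}]\label{thm:FHM}
Let $R$ be a graph on $V$ in which any two vertex-disjoint odd cycles are joined by an edge, and let $f\colon V\to\mathbb Z_{\ge0}$ have even sum. Then $R$ has a spanning subgraph with degrees $f$ if and only if
\[
f(T)\le f(S)+\sum_{v\notin S}|N_R(v)\cap T|\qquad\text{for all disjoint }S,T\subseteq V.
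\]
\end{thm}

In the next two lemmas, $d$ is the degree function of some graph on $V$. A realization is a graph on $V$ with exactly these degrees, and containment is as labeled graphs. The first lemma is in the spirit of the criteria of Rao~\cite{Rao} for cliques and of Yin~\cite{YinRao} for complete split graphs.

\begin{lem}\label{lem:force}
Let $P$ be a graph on $V$ with $d_P\le d$, and suppose that $V$ is the union of a clique $K$ and an independent set of $P$. If no realization contains $P$, then there is a set $T$, of size $t$ say, such that $d(v)\ge t$ for all $v\in T$ and
\[
s(T)<\sum_{v\notin T}\Big(|N_P(v)\setminus T|-(d(v)-t)_+\Big)_+ .
\]
\end{lem}

\begin{proof}
Let $R$ be the complement of $P$ and let $f=d-d_P$. Every cycle of $R$ meets $V\setminus K$, which is a clique of $R$, so Theorem~\ref{thm:FHM} applies. As $R$ has no spanning subgraph with degrees $f$, some pair $S,T$ violates its condition, and hence
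\[
\sum_{v\in T}\big(f(v)-|N_R(v)\cap T|\big)>\sum_{v\notin T}\min\{f(v),|N_R(v)\cap T|\}.
\]
With $t=|T|$, the summand on the left is $d(v)-(t-1)-|N_P(v)\setminus T|$. The summand on the right is $\min\{t,d(v)-|N_P(v)\setminus T|\}-|N_P(v)\cap T|$. The edges of $P$ leaving $T$ cancel, and we obtain
\[
g(T):=t(t-1)-d(T)+\sum_{v\notin T}\min\{t,d(v)-|N_P(v)\setminus T|\}<0 .
\]
Choose $T$ minimal with $g(T)<0$. If some $v\in T$ had $d(v)\le t-1$, then
\[
g(T)-g(T-v)\ge2(t-1)-d(v)-(t-1)\ge0,
\]
contrary to minimality. Finally, the sum in the statement equals $s(T)-g(T)$.
\end{proof}

The second lemma isolates an edge exchange used in~\cite{shape,EFMW}.

\begin{lem}\label{lem:switch}
Let $P$ be a graph on $W\subseteq V$ with $d_P\le d$ on $W$. If no realization contains $P$, then some realization $G$ has edges $ua,wb\notin E(P)$, with $u,w\in W$, such that every edge of $G$ meets $W\cup N_G[a]\cup N_G[b]$.
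\end{lem}

\begin{proof}
Let $G$ contain as many edges of $P$ as possible, and let $uw\in E(P)\setminus E(G)$. Since $d_P\le d$, there are edges $ua,wb\in E(G)\setminus E(P)$, possibly with $a=b$. If an edge $xy$ avoided $W\cup N[a]\cup N[b]$, then replacing $ua,wb,xy$ by $uw,ax,by$ would give a realization with more edges of $P$.
\end{proof}

We next record the basic properties of templates and of the constants $\gamma_j$. Define the \emph{slope} of $\pi_j(H,n)$ to be $2j+\lambda_j$, and the slope of a member of $\cS_r(H,n)$ to be $2r$. All slopes are at most $\ts(H)$, and $\cP^*(H,n)$ is the set of templates of slope $\ts(H)$.

\begin{lem}\label{lem:templates}
Let $n\ge2k$.
\begin{enumerate}
\item[(i)] If $\pi(G')$ is not potentially $\D{j}$-graphic, then $\pi(K_j\vee G')$ is not potentially $H$-graphic.
\item[(ii)] No template is potentially $H$-graphic.
\item[(iii)] A template $\pi'$ of slope $\kappa$ satisfies $|\sigma(\pi')-\kappa n|\le k^2$.
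\end{enumerate}
\end{lem}

\begin{proof}
Every realization of $\pi(K_j\vee G')$ has the form $K_j\vee G''$ with $\pi(G'')=\pi(G')$. A copy of $H$ in it has at least $k-j$ vertices in $G''$. This gives (i), and also (ii) for $\pi_j(H,n)$.

If a graph is the union of a clique $K$ and an independent set $I=V\setminus K$, then $d(K)=|K|(|K|-1)+d(I)$. This equation forces $K$ to be a clique and $I$ to be independent in every realization. So every realization of the degree sequence of a $(p,q,r)$-split graph is again $(p,q,r)$-split, and each of its $k$-vertex subgraphs embeds in $\Gamma(p,q,r)$. This completes (ii).

For (iii), the sum of $\pi_j(H,n)$ is $(2j+\lambda_j)n-j(j+1+\lambda_j)$ or one less, and the degree sum of a $(p,q,r)$-split graph is $2rn+p(p-1-2r)$.
\end{proof}

\begin{lem}\label{lem:gamma}
Every sequence considered in Definition~\ref{def:gamma}(i) has $x_1<k$ and $x_{k-j}=\lambda_j$. Every sequence considered in Definition~\ref{def:gamma}(ii) has sum less than $2k^2$.
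\end{lem}

\begin{proof}
Let $j$ be optimal with $\lambda_j\ge1$. Some member of $\D{j}$ has maximum degree $\lambda_j+1$, so $x_{k-j}=\lambda_j$. Next, some member of $\D{j+1}$ has maximum degree at most $\lambda_j-1$. For $j=\tau-1$ we take an independent set, and for $j<\tau-1$ optimality gives $\lambda_{j+1}\le\lambda_j-2$. Restoring one deleted vertex gives a member of $\D{j}$ in which all vertices but one have degree at most $\lambda_j$. Hence $x_1<k$.

If $j$ is optimal and $\lambda_j=0$, then $j=\tau-1$, since otherwise $j+1$ would be better. So $\D{j}$ consists of the induced subgraphs of order $\alpha+1$. Apart from isolated vertices, one of these is a matching, because $\lambda_j=0$. Another is a star, obtained by adding a vertex to a maximum independent set. A graph of order at least $k$ containing neither has maximum degree less than $\alpha$, and the ends of a maximum matching form a vertex cover of size less than $\alpha$. It therefore has fewer than $k^2$ edges.
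\end{proof}

\section{Proofs of Theorems \ref{thm:char}, \ref{thm:stab}, \ref{thm:shape} and \ref{thm:exact}}\label{sec:proofs}

\noindent\textbf{Proof sketch.} We prove Theorem~\ref{thm:shape} first. Call a vertex large if its degree is at least $5k$. If there are fewer than $\tau$ large vertices, we try to join them to a copy of the rest of $H$ by edge exchanges. Otherwise we try to place a vertex cover of $H$ on large vertices. By Lemma~\ref{lem:force}, this can fail only if some Erd\H{o}s--Gallai inequality is nearly tight, and such an inequality determines the shape of the sequence. The stability theorems follow by comparing sums. For the exact value, we show that some extremal sequence has $j$ dominating vertices for an optimal $j$.

\subsection{The structure theorem}\label{sub:shape}

Throughout this subsection, $n\ge2k$ and $\pi=(d_1,\ldots,d_n)$ is graphic but not potentially $H$-graphic. Let $V=\{v_1,\ldots,v_n\}$ with $d(v_i)=d_i$, and write $V_i=\{v_1,\ldots,v_i\}$. Put
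\[
r=d_{2k},\qquad p=|\{i:d_i\ge5k\}|,\qquad B=V_p .
\]
Theorem~\ref{thm:YL} gives $r\le k-2$, so $p<2k$. We will use repeatedly that $\sum_{p<i\le2k}d_i\le10k^2$.

Let $m_i=|\{v:d(v)\ge i\}|-1$, which is nonincreasing in $i$, and define
\[
\phi(T)=\sum_{i=1}^{|T|}m_i-d(T).
\]
Since $\sum_{i\le t}(m_i+1)=\sum_v\min\{t,d(v)\}$, we have $\phi(T)=s(T)$ whenever all vertices of $T$ have degree at least $|T|$. In particular,
\begin{equation}\label{eq:phi}
\phi(T)\ge\phi(V_{|T|})=s(V_{|T|})\ge0\qquad\text{if }|T|\le r .
\end{equation}
For larger sets we have
\begin{equation}\label{eq:large}
s(T)\ge\sum_{z\in B\setminus T}\big(d(z)-2k-|T|\big)\qquad\text{if }|T|\ge r .
\end{equation}
Indeed, in any realization, $s(T)\ge\sum_{v\notin T}(\min\{|T|,d(v)\}-|N(v)\cap T|)$. Each summand is nonnegative, and for $v\notin T\cup V_{2k}$ it equals $|N(v)\setminus T|$. So $s(T)$ is at least the number of edges from $B\setminus T$ to $V\setminus(T\cup V_{2k})$, which gives \eqref{eq:large}.

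A \emph{pattern} on $(K,X)$, where $K\subseteq B$, $X\subseteq V_{2k}\setminus K$ and $|K|,|X|\le k$, is a graph $P$ such that $K$ is a clique, every other edge joins $K$ to $X$, and $d_P(x)\le d(x)$ for all $x\in X$.

\begin{claim}\label{cl:obstacle}
If no realization contains the pattern $P$, then there is a set $T$ of size $t<r$ with
\[
0\le\phi(T)<\sum_{x\in X\setminus T}\big(|N_P(x)\setminus T|-d(x)+t\big)_+ .
\]
\end{claim}

\begin{proof}
Take $T$ from Lemma~\ref{lem:force}. Its vertices have degree at least $t$, so $t<2k$ and $s(T)=\phi(T)$. A vertex $v\in K$ contributes nothing to the sum in that lemma, because $d(v)-t>3k>d_P(v)$. So only $X$ contributes, and the sum is at most $k|K\setminus T|$. If $t\ge r$, then \eqref{eq:large} gives $s(T)\ge k|B\setminus T|$, a contradiction. Thus $t<r\le d(x)$ for all $x\in X$, and the claim follows.
\end{proof}

Taking $X=\emptyset$ shows that any $k$ vertices of $B$ would form a clique in some realization. Hence $p<k$.

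\begin{claim}\label{cl:few}
If $p<\tau$, then $\sum_{i>p}(d_i-p-\lambda_p)_+\le38k^2$.
\end{claim}

\begin{proof}
If $d_k\le p+\lambda_p$, then the sum is at most $5k^2$. Otherwise, place a graph $F\in\D{p}$ with $\Delta(F)=\lambda_p+1$ on $V_k\setminus B$, and let $P$ be its join with the complete graph on $B$. Then $H\subseteq P$ and $d_P\le d$, so Lemma~\ref{lem:switch} provides $G$, $a$ and $b$.

Each vertex of $B$ is adjacent in $P$ to all other vertices of $V_k$, so $a,b\notin B$. Therefore $Z=(V_k\cup N[a]\cup N[b])\setminus B$ has at most $11k$ vertices, and $d(Z)\le2k\cdot5k+9k\cdot k=19k^2$. Every edge of $G-B$ meets $Z$. Hence $\sum_{i>p}(d_i-p)_+\le2|E(G-B)|\le38k^2$.
\end{proof}

\begin{claim}\label{cl:many}
If $p\ge\tau$ and $r\ge\tau$, then $\sum_{i\ge\tau}(d_i-\tau+1)_+\le21k^2$.
\end{claim}

\begin{proof}
Let $J=V_\tau$ and $\theta=d_\tau$. The pattern on $(J,V_k\setminus J)$ with all possible edges contains $H$, so Claim~\ref{cl:obstacle} gives a set $T$ of size $t<r$. Put $a=|J\setminus T|$ and $b=|T\setminus J|$, so that $t=\tau-a+b$, and put
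\[
\mu=a-(r-t)=b-(r-\tau).
\]
Each summand in Claim~\ref{cl:obstacle} is at most $\mu_+$. Hence $\mu\ge1$ and $\phi(T)<k\mu$. It follows that $a\ge1$, $b\ge\mu$ and $b\ge r-\tau+1$. Replacing $T\setminus J$ by $\{v_{\tau+1},\ldots,v_{\tau+b}\}$ preserves all of this, so we may assume $T\subseteq V_{2k}$.

Since $\phi(T\cap J)\ge0$ and $d(T\setminus J)\le b\theta$, we have
\begin{equation}\label{eq:window}
\sum_{i=t-b+1}^tm_i<b\theta+k\mu,\qquad\text{and so}\qquad m_t-\theta<\frac{k\mu}{b}.
\end{equation}
Form $U$ by adding $r-t$ vertices of $J\setminus T$ to $T$. Then $|U|=r$ and $|J\setminus U|=\mu$. As $b+r-t\le r<k$,
\[
\phi(U)\le\phi(T)+(r-t)(m_t-\theta)<k\mu\,\frac{b+r-t}{b}<\frac{k^2\mu}{b}.
\]
On the other hand, $U\subseteq V_{2k}$, so $\phi(U)=s(U)\ge\frac25d(B\setminus U)$ by \eqref{eq:large}. Thus
\[
\mu\theta\le d(B\setminus U)<\frac{5k^2\mu}{2b}.
\]
This gives both $b\theta<\frac52k^2$ and $d(B\setminus U)<\frac52k^2$. Consequently
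\[
\sum_{i=\tau}^pd_i\le\theta+d(U\setminus J)+d(B\setminus U)<\tfrac{15}2k^2 .
\]
The terms with $p<i\le2k$ contribute at most $10k^2$. For the remaining terms, recall that $t-b+1\le\tau$ and $r-\tau+1\le b$. Since $m_1\ge\cdots\ge m_r\ge0$, inequality \eqref{eq:window} gives
\[
\sum_{i>2k}(d_i-\tau+1)_+\le\sum_{i=\tau}^rm_i\le\sum_{i=t-b+1}^tm_i<\tfrac72k^2 .
\]
Adding the three bounds proves the claim.
\end{proof}

\begin{claim}\label{cl:free}
Suppose that $0\le q<r$ and
\begin{equation}\label{eq:free}
\sum_{i=q+2}^pd_i>(r-q-1)n+5k^2 .
\end{equation}
Then every pattern in which $V_q\subseteq N_P(x)$ for all $x\in X$ is contained in a realization.
\end{claim}

\begin{proof}
All terms are less than $n$, so \eqref{eq:free} forces $p>r$. By \eqref{eq:large}, $\phi(V_r)\ge\sum_{i=r+1}^pd_i-3k^2$. For $q+1\le h\le r$ it follows that
\[
\phi(V_h)=\phi(V_r)-\sum_{i=h+1}^r(m_i-d_i)\ge\sum_{i=h+1}^pd_i-(r-h)n-3k^2>2k^2,
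\]
where the last step uses \eqref{eq:free} and $\sum_{i=q+2}^hd_i\le(h-q-1)n$. So by \eqref{eq:phi},
\begin{equation}\label{eq:roomy}
\phi(U)>2k^2\qquad\text{whenever }q+1\le|U|\le r .
\end{equation}

Suppose that no realization contains $P$. Take $T$ from Claim~\ref{cl:obstacle} and put $b=|T\setminus V_q|$. Since $d_P(x)\le d(x)$, the summand for $x$ is at most $|T\setminus N_P(x)|\le b$. Hence $0\le\phi(T)<kb<k^2$. In particular $b\ge1$, and $t\le q$ by \eqref{eq:roomy}.

Let $\theta=d_{q+1}$. Then $\phi(T)\ge\phi(T\cap V_q)+b(m_t-\theta)$, so $m_t-\theta<k$. Adding $q+1-t$ vertices of $V_{q+1}\setminus T$ to $T$ gives a set $U$ of size $q+1$ with
\[
\phi(U)\le\phi(T)+(q+1-t)(m_t-\theta)<2k^2 .
\]
This contradicts \eqref{eq:roomy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
If $p<\tau$, take $\pi'=\pi_p(H,n)$ and apply Claim~\ref{cl:few}. If $p,r\ge\tau$, take $\pi'=\pi_{\tau-1}(H,n)$ and apply Claim~\ref{cl:many}. In each case, lowering the last term of $\pi'$ costs at most $1$.

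Now let $r<\tau\le p$. Since $d_1\ge5k$, we have $r\ge1$. If $\sum_{i=r+1}^pd_i\le5k^2$, then $\exc(\pi,\pi_r(H,n))\le15k^2+1$. The remaining case is
\begin{equation}\label{eq:last}
1\le r<\tau\le p\qquad\text{and}\qquad\sum_{i=r+1}^pd_i>5k^2,
\end{equation}
and here we find $\pi'$ in $\cS_r(H,n)$.

Inequality \eqref{eq:free} holds for $q=r-1$. Let $q\ge0$ be the least integer for which it holds. If $H\subseteq\Gamma(p,q,r)$, then $H$ lies in a pattern on $(B,V_{p+k}\setminus B)$ in which each $x\in X$ has degree $r$ and is joined to $V_q$. Claim~\ref{cl:free} rules this out, so $H\not\subseteq\Gamma(p,q,r)$. Moreover,
\[
\sum_{i=q+1}^pd_i\le(r-q)n+5k^2 .
\]
For $q\ge1$ this is the minimality of $q$. For $q=0$ it follows from $d(B)\le2kp+rn$, which holds because vertices outside $V_{2k}$ have degree at most $r$.

Put $M=n-p$. Let $y_i=M$ for $i\le q$, and let $y_i=\min\{d_i,M\}$ for $q<i\le p$. Then $y_i+p-1\ge d_i$ for all $i\le p$, and $\sum_i y_i\le rM+6k^2$. Since $q<r<p$, we can adjust $y_{q+1},\ldots,y_p$ within $\{0,\ldots,M\}$ so that $\sum_i y_i=rM$, using either only increases, or decreases totaling at most $6k^2$.

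Make $B$ a clique and list the other $M$ vertices cyclically. For $i=1,\ldots,p$ in turn, join $v_i$ to the next $y_i$ vertices of the list. The result is a $(p,q,r)$-split graph whose degrees $d'$ satisfy $\sum_v(d(v)-d'(v))_+\le6k^2+10k^2$. Sorting $d'$ into nonincreasing order does not increase this sum, by the convexity of $x\mapsto x_+$. Its degree sequence is the required template.
\end{proof}

\subsection{Stability}

Theorem~\ref{thm:shape} and Lemma~\ref{lem:templates} show that, for $n\ge2k$,
\begin{equation}\label{eq:rough}
\ts(H)n-k^2\le\sigma(H,n)-2\le\ts(H)n+41k^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The hypothesis implies $n>42k^2$. Let $\pi'$ be the template from Theorem~\ref{thm:shape}. By \eqref{eq:rough},
\[
\sigma(\pi')\ge\sigma(\pi)-40k^2>(\ts(H)-1)n+k^2 .
\]
By Lemma~\ref{lem:templates}(iii), $\pi'$ has slope $\ts(H)$, so $\pi'\in\cP^*(H,n)$. Since $\sigma(\pi')<\sigma(H,n)$,
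\[
\|\pi-\pi'\|=\sigma(\pi')-\sigma(\pi)+2\exc(\pi,\pi')\le\sigma(H,n)-\sigma(\pi)+80k^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that $\tau\ge2$ and $c(H)=0$. Then $H\subseteq\Gamma(\tau,\tau-2,\tau-1)$, which is a subgraph of $\Gamma(p,q,\tau-1)$ for all $p\ge\tau$ and $q\le\tau-2$. So $\cS_{\tau-1}(H,n)$ is empty. It follows that $\cP^*(H,n)=\cP(H,n)$ whenever $H$ is Type 1 or $c(H)=0$. For $\delta$ and $n$ as in the statement, we have $\delta n<n-42k^2$ and $\delta n+80k^2<\epsilon n$, so Theorem~\ref{thm:stab} gives stability.

Now let $H$ be Type 2 with $c=c(H)\ge1$. We use a variant of the double star construction of~\cite{EFMW}, chosen so that it also serves in Section~\ref{sec:weak}. Take a clique $K$ of order $\tau$ with two distinguished vertices $u,w$, and an independent set of order $n-\tau$. Join $c-1$ of the independent vertices to all of $K$. Divide the others as evenly as possible into those joined to $K-u$ and those joined to $K-w$. Let $\rho_n$ be the resulting degree sequence.

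As in Lemma~\ref{lem:templates}, in every realization of $\rho_n$ the set $K$ is a clique, its complement is independent, and the vertices of $K\setminus\{u,w\}$ are dominating. So $u$ and $w$ have exactly $c-1$ common neighbors outside $K$. In a copy of $H$, the vertices lying in $K$ would form a vertex cover, and hence $K$ would be a minimum vertex cover of that copy. This contradicts the definition of $c$, so $\rho_n$ is not potentially $H$-graphic.

We have $\sigma(\rho_n)\ge(2\tau-2)n-k^2\ge\sigma(H,n)-O(k^2)$ by \eqref{eq:rough}. The $\tau$th term of $\rho_n$ is at least $n/2-k$, while the $\tau$th term of each $\pi_j(H,n)$ is less than $k$. Thus $\rho_n$ has distance at least $n/2-2k$ from $\cP(H,n)$, and $H$ is not $\sigma$-stable.
\end{proof}

\subsection{The exact value}

We now prove Theorem~\ref{thm:exact}. Assume that $n\ge Ck^2$, where $C$ is a sufficiently large absolute constant.

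For the lower bound, fix an optimal $j$. By Lemma~\ref{lem:templates}(i), it suffices to find a graphic sequence with $n-j$ terms and sum $2\lfloor(\lambda_j(n-j)+\gamma_j)/2\rfloor$ that is not potentially $\D{j}$-graphic.

If $\lambda_j=0$, take a sequence attaining $\gamma_j$. By Lemma~\ref{lem:gamma} it has fewer than $2k^2$ positive terms, so we can add or delete zeros to make its length $n-j$. This does not affect which members of $\D{j}$ fit in a realization. If $\lambda_j\ge1$, take $(x_1,\ldots,x_{k-j})$ attaining $\gamma_j$, append $n-k$ terms equal to $\lambda_j$, and lower the last term by $1$ if the sum is odd. All terms are less than $k$ and at least $k^2+k$ are positive, so the sequence satisfies \eqref{eq:slack}. It is degree-sufficient for no member of $\D{j}$, as required.

For the upper bound, consider the sequences of sum $\sigma(H,n)-2$ that are not potentially $H$-graphic. Choose $\pi=(d_1,\ldots,d_n)$ among them to maximize $\sum d_i^2$, and let $G$ be a realization with $d(v_i)=d_i$. As before, $V_i=\{v_1,\ldots,v_i\}$. The next claim uses the edge-shifting operation of Kelmans~\cite{Kel}.

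\begin{claim}\label{cl:shift}
Let $u\ne w$. If $d(u)\ge d(w)$, then $|N(w)\setminus N[u]|<k$. If $d(u)\ge d(w)+k$, then $N(w)\subseteq N[u]$.
\end{claim}

\begin{proof}
Let $a=|N(w)\setminus N[u]|$ and $b=|N(u)\setminus N[w]|$, so that $b-a=d(u)-d(w)$. If either assertion fails, then $a\ge1$ and $b\ge k$. Replace $wx$ by $ux$ for each $x\in N(w)\setminus N[u]$. The degree sum is unchanged, and the sum of squares increases by $2ab$. By the choice of $\pi$, some graph with the new degrees contains a copy of $H$.

In that graph, the degree of $u$ exceeds that of $w$ by $a+b\ge a+k$. So there are at least $a$ vertices $x\in N(u)\setminus N[w]$ for which $ux$ is not in the copy of $H$. Replacing $ux$ by $wx$ for $a$ of them gives a realization of $\pi$ containing $H$, a contradiction.
\end{proof}

By Theorem~\ref{thm:stab}, some $\pi'\in\cP^*(H,n)$ has $\|\pi-\pi'\|=O(k^2)$.

\begin{claim}\label{cl:gap}
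There is an optimal $j$ such that $d_i\ge n-O(k^2)$ for $i\le j$, $d_{j+1}=O(k^2)$, and all but $O(k^2)$ terms of $\pi$ equal $j+\lambda_j$. If $\lambda_j\ge1$, then $\pi'=\pi_j(H,n)$.
\end{claim}

\begin{proof}
This is immediate if $\pi'\in\cP(H,n)$. Otherwise $H$ is Type 2, and $\pi'$ comes from a split graph whose clique has order $p'$, where $\tau\le p'<k$. Take $j=\tau-1$, which is optimal and has $\lambda_j=0$. All but $O(k^2)$ terms of $\pi$ equal $\tau-1$.

By Claim~\ref{cl:shift}, all but at most $\tau k$ neighbors of $v_\tau$ are adjacent to every vertex of $V_\tau$. These have degree at least $\tau$, so $d_\tau=O(k^2)$.

Let $Y=V\setminus V_{p'}$. We have $d(V_{p'})-d(Y)=2|E(G[V_{p'}])|-2|E(G[Y])|$, and the corresponding difference for $\pi'$ is $p'(p'-1)$. Hence $|E(G[Y])|=O(k^2)$. A vertex $y\in Y$ of degree $\tau-1$ that is not adjacent to $v_{\tau-1}$ has a neighbor outside $V_{\tau-1}$. That neighbor lies in $Y$ for only $O(k^2)$ vertices $y$. For each $i$ with $\tau\le i\le p'$, it is $v_i$ for fewer than $k$ vertices $y$, by Claim~\ref{cl:shift}. Hence $d_{\tau-1}\ge n-O(k^2)$.
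\end{proof}

Let $J=V_j$ and $G'=G-J$. Since $C$ is large, Claims~\ref{cl:shift} and~\ref{cl:gap} give $N(w)\subseteq N[u]$ for all $u\in J$ and $w\notin J$. Every vertex of $J$ has a neighbor outside $J$, so $J$ is a clique. Likewise, every nonisolated vertex of $G'$ is joined to all of $J$. It follows that each vertex outside $J$ of degree $j+\lambda_j$ is joined to all of $J$ and has degree $\lambda_j$ in $G'$. There are $n-O(k^2)\ge k$ such vertices.

\begin{claim}\label{cl:rest}
The sequence $\pi(G')$ is not potentially $\D{j}$-graphic.
\end{claim}

\begin{proof}
Otherwise, replace $G'$ inside $G$ by a graph with the same degrees that contains some $F\in\D{j}$. The nonisolated vertices of $F$ are joined to all of $J$. Its isolated vertices may be chosen among the other vertices joined to all of $J$. Then $J$ and $F$ together contain $H$, a contradiction.
\end{proof}

We have $\sigma(\pi)\le j(2n-j-1)+\sigma(\pi(G'))$, and $\sigma(\pi(G'))$ is even. So it remains to show that
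\begin{equation}\label{eq:goal}
\sigma(\pi(G'))\le\lambda_j(n-j)+\gamma_j .
\end{equation}
If $\lambda_j=0$, this follows from Claim~\ref{cl:rest} and the definition of $\gamma_j$.

Let $\lambda_j\ge1$. Then $\pi'=\pi_j(H,n)$, so $\sum_v(d_{G'}(v)-\lambda_j)_+=O(k^2)$. In particular $\Delta(G')=O(k^2)$. Suppose that $\pi(G')$ is degree-sufficient for some $F\in\D{j}$. Apply Lemma~\ref{lem:switch} to the degrees of $G'$, with $P$ a copy of $F$ placed on the vertices of largest degree, in order. By Claim~\ref{cl:rest}, we obtain a realization in which $O(k^2)$ vertices meet every edge. It therefore has $O(\lambda_jk^2)$ edges. But $G'$ has at least $\lambda_j(n-O(k^2))/2$ edges, which is a contradiction for large $C$.

Thus the first $k-j$ terms of $\pi(G')$, which are all at least $\lambda_j$, form one of the sequences in Definition~\ref{def:gamma}(i). By Lemma~\ref{lem:gamma}, all later terms are at most $\lambda_j$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:exact}.\qed

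\section{Weak $\sigma$-stability}\label{sec:weak}

Following~\cite{EFMW}, $H$ is \emph{weakly $\sigma$-stable} if it satisfies Definition~\ref{def:stable} with $\pi$ restricted to sequences that are degree-sufficient for $H$. It is shown there that complete graphs are weakly $\sigma$-stable and that $C_6$ is not, and the general case is suggested for further study.

Let $h(H)$ be the number of vertices of $H$ of degree at least $\tau$. If such a vertex lies outside a minimum vertex cover, then it is adjacent to the whole cover. So $h(H)\le\tau+c(H)$ whenever $\tau\ge2$.

\begin{thm}\label{thm:weak}
A graph $H$ is weakly $\sigma$-stable if and only if it is Type 1, or $c(H)=0$, or $h(H)=\tau+c(H)$. In that case the values of $\delta$ and $n$ in Theorem~\ref{thm:char} are valid.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:char}, we may assume that $H$ is Type 2 and $c=c(H)\ge1$.

Suppose that $h(H)<\tau+c$. Then at most $\tau$ vertices of $H$ have degree greater than $\tau$, and at most $\tau+c-1$ have degree at least $\tau$. For large $n$, the sequence $\rho_n$ from the proof of Theorem~\ref{thm:char} has $\tau$ terms greater than $k$, then $c-1$ terms equal to $\tau$, and then terms equal to $\tau-1$. So it is degree-sufficient for $H$, and it shows that $H$ is not weakly $\sigma$-stable.

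Suppose that $h(H)=\tau+c$. Let $\pi$ be degree-sufficient for $H$, so that $d_{\tau+c}\ge\tau$, and let $\pi$ satisfy the hypotheses of Theorem~\ref{thm:stab}. It suffices to show that the template $\pi'$ found there is one of the $\pi_j(H,n)$.

If it is not, then in the notation of Section~\ref{sub:shape} we are in case \eqref{eq:last}. Since $\pi'$ has slope $2\tau-2$, we have $r=\tau-1$. Hence \eqref{eq:free} holds with $q=\tau-2$.

Choose $A,u,w$ attaining $c(H)$. Place $H$ on $V_k$ so that $A$ occupies $V_\tau$, the vertices $u,w$ are $v_{\tau-1},v_\tau$, and their $c$ common neighbors outside $A$ are $v_{\tau+1},\ldots,v_{\tau+c}$. Add edges to make $V_\tau$ a clique and to join $V_{\tau-2}$ to $V_k\setminus V_\tau$. In the resulting graph, $v_{\tau+1},\ldots,v_{\tau+c}$ have degree $\tau$, and the later vertices have degree at most $\tau-1=r$. So it is a pattern on $(V_\tau,V_k\setminus V_\tau)$. By Claim~\ref{cl:free}, $\pi$ is potentially $H$-graphic, a contradiction.
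\end{proof}

For $K_k$ with $k\ge3$ we have $c=1$ and $h=k=\tau+1$, while for $C_6$ we have $c=1$ and $h=0$. This agrees with the two examples in~\cite{EFMW}.

\section{Sharpness}\label{sec:sharp}

\subsection*{The dependence of $\delta$ on $\epsilon$}
Suppose that $\ts(H)\ge1$, and fix $0<\eta<1$ and an optimal $j$. Pad $\pi_j(H,\lceil(1-\eta/\ts(H))n\rceil)$ with zeros to length $n$. Each realization is a subgraph of some $K_j\vee G'$ with $\Delta(G')\le\lambda_j$, so the sequence is not potentially $H$-graphic. Its sum is $\sigma(H,n)-\eta n+O(k^2)$, so its distance from $\cP^*(H,n)$ is at least $\eta n-O(k^2)$. Thus the coefficient of $\sigma(H,n)-\sigma(\pi)$ in Theorem~\ref{thm:stab} cannot be reduced. For $\epsilon<1$, no $\delta>\epsilon$ is valid in Theorem~\ref{thm:char}.

\subsection*{The ranges in Theorems~\ref{thm:stab} and~\ref{thm:exact}}
For $\tau\ge3$, let $H$ be the disjoint union of $K_{1,2\tau-2}$ and $\tau-1$ edges, so that $k=4\tau-3$. Here $\lambda_0=2\tau-3$, and $\lambda_j=0$ for $j\ge1$. The only optimal index is $\tau-1$, and $c(H)=\gamma_{\tau-1}=0$. So the formula in Theorem~\ref{thm:exact} reads $(2\tau-2)n-\tau(\tau-1)+2$.

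For even $n$, the sequence $\pi_0(H,n)$ has sum $(2\tau-3)n$. The formula is therefore false for all even $n$ with $2k\le n<\tau(\tau-1)$, and $\tau(\tau-1)>k^2/16$. For large even $n$, the same sequence has $\sigma(H,n)-\sigma(\pi_0)=n-\tau(\tau-1)+2$, while its distance from $\cP^*(H,n)$ is $(2\tau-3)n-O(k^2)$. So the bound $n-42k^2$ in Theorem~\ref{thm:stab} is best possible apart from the constant $42$.

\subsection*{The error in Theorem~\ref{thm:shape}}
Let $H$ consist of $m$ disjoint copies of $K_{1,m}$, so that $k=m(m+1)$ and $\tau=m$. Then $H\subseteq\Gamma(p,q,r)$ whenever $p\ge\tau$, so every $\cS_r(H,n)$ is empty. In each $\pi_j(H,n)$, all but fewer than $m$ terms are at most $2m-2$. The sequence $\pi=((k-2)^{k-1},0^{n-k+1})$ is not potentially $H$-graphic, and $\exc(\pi,\pi')\ge(k-m)(k-2m)=(1-o(1))k^2$ for every template $\pi'$.

\subsection*{The constants $\gamma_j$}
We have not given $\gamma_j$ in closed form. In case (ii) of Definition~\ref{def:gamma}, this reflects the generality of the problem. Let $\cF$ be any finite family of graphs without isolated vertices that contains a matching and a star $K_{1,m}$. Pad each member with isolated vertices to a common order $a+1>2m$, and let $H_0$ be the join of the padded graphs. Then $\alpha(H_0)=a$. Any $a+1$ vertices of $H_0$ either induce a padded member of $\cF$ or span a copy of $K_{1,m}$.

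Let $H$ consist of $t\ge\Delta(H_0)$ disjoint copies of $H_0$. Then $\lambda_{\tau-i}=0$ for $1\le i\le t$, and $\lambda_{\tau-i}<t$ for $i>t$, so $\tau-1$ is the only optimal index. Each member of $\D{\tau-1}$ has $a+1$ vertices in one copy of $H_0$, and so it contains a member of $\cF$. Conversely, each member of $\cF$, suitably padded, belongs to $\D{\tau-1}$. Hence $\gamma_{\tau-1}$ is the largest sum of a graphic sequence that is not potentially $\cF$-graphic. Any formula for $\sigma(H,n)$ that holds for all $H$ must therefore solve this finite problem for every such $\cF$.

We have made no attempt to optimize the absolute constants, and the value of $\sigma(H,n)$ for $n<Ck^2$ remains open in general.

\end{document}
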